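\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\newtheorem{re}{Remark}
\allowdisplaybreaks

\title{On Synchronization: When Is the Synchronized State a Trajectory of the Uncoupled System?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A synchronized network need not follow a prescribed trajectory of the uncoupled system. We show that it may follow no such trajectory at all, and we find the exact threshold for classical Lorenz oscillators. Let $c$ be the coupling strength and $\lambda_2$ the second eigenvalue of the coupling matrix of an undirected network with identity inner coupling. Every solution near the synchronized attractor converges to a Lorenz trajectory if
$c|\lambda_2|>(\sqrt{1201}-11)/2+4/3\approx13.16$.
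At this value, and on an interval below it, the network still synchronizes exponentially, but a Baire-generic solution near the attractor converges to no Lorenz trajectory. A polynomial example shows that the same failure can occur on an open set of initial states.
\end{abstract}

\section{Introduction}

When the states of identical coupled nodes approach each other, three questions about their common motion have to be kept apart:
\begin{enumerate}
\item Does it converge to a prescribed solution of the uncoupled system?
\item Does it converge to some solution of the uncoupled system, which may depend on the initial state of the network?
\item If the second answer depends on the coupling strength, where is the threshold?
\end{enumerate}

Chen \cite{Chen}, commenting on \cite{Wang}, dealt with the first question. An unstable solution of the uncoupled system remains unstable in the network, so he takes the average of the nodes as the synchronized state. His argument leaves open the possibility of repairing the definition in \cite{Wang} by letting the uncoupled solution depend on the initial state.

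In this paper we show that this repair fails, even when synchronization is exponential. For networks of classical Lorenz oscillators we also answer the third question. The threshold is explicit, and it depends on the network only through $c\lambda_2$.

\section{Comments on \cite{Chen}}

\subsection{Synchronization and tracking}

The network studied in \cite{Chen,Wang} is
\begin{equation}\label{net}
\dot x^i=f(x^i)+c\sum_{j=1}^Na_{ij}\Gamma x^j,\qquad i=1,\dots,N.
\end{equation}
Here $N\ge2$, $c>0$, and $A=[a_{ij}]$ is irreducible, with nonnegative off-diagonal entries and zero row sums. We assume $f\in C^2$ and write $\phi^t$ for the flow of $\dot s=f(s)$.

Let $\pi^\top A=0$ with $\sum_i\pi_i=1$. Put $\bar x=\sum_i\pi_ix^i$ and $\delta^i=x^i-\bar x$. We call $\bar x$ the mean. Since $\sum_i\pi_i\delta^i=0$,
\begin{equation}\label{mean}
\dot{\bar x}=f(\bar x)+g,\qquad
g=\sum_i\pi_i\big[f(x^i)-f(\bar x)-Df(\bar x)\delta^i\big]=O(\|\delta\|^2).
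\end{equation}

\begin{defn}
A bounded solution of (\ref{net}) \emph{synchronizes at rate} $\mu>0$ if $\delta(t)=O(e^{-\mu t})$. It \emph{tracks} if some solution of $\dot s=f(s)$, defined for large $t$, satisfies $x^i(t)-s(t)\to0$ for all $i$.
\end{defn}

The first notion is the one used in \cite{Chen,Lu}. The second is that of \cite{Wang} with $s$ left free, and is also called existence of an asymptotic phase. Lemmas 1* and 1** of \cite{Chen} give tracking only when $s$ is itself stable, which excludes chaotic nodes.

Sufficient conditions that allow chaos are known. Tracking holds if the synchronized set is normally hyperbolic \cite{Fenichel}; see \cite{Chow,Josic} for this approach to synchronization. Hirsch's criterion \cite{Hirsch,BH} requires the error in (\ref{mean}) to decay faster than the strongest contraction of the uncoupled flow. Splittings of the tangent bundle lead to weaker conditions \cite{Pilyugin,LP}.

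In the other direction, Lorenz attractors lack several shadowing properties \cite{Komuro,ARR,Wen}. The errors in those results are chosen freely. In (\ref{mean}) they are produced by the network and decay exponentially, so those results do not decide whether a network tracks.

We begin with a sufficient condition. It combines (\ref{mean}) with the weighted Lyapunov--Perron argument of shadowing theory \cite{Pilyugin}.

\begin{thm}\label{t1}
Let a solution of (\ref{net}) synchronize at rate $\mu$, and let $\Omega$ be the limit set of its mean. Suppose that, for some $\nu\in(0,2\mu)$, the function $e^{\nu t}D\phi^t(p)w$ is unbounded on $\mathbb R$ whenever $p\in\Omega$ and $w\ne0$. Then the solution tracks, with $\bar x(t)-s(t)=O(e^{-\nu t})$.
\end{thm}

\begin{IEEEproof}
Consider $\dot w=(Df(\bar x(t))+\nu I)w$. By \cite[Lecture 2]{Coppel}, this equation has an exponential dichotomy on $[k,\infty)$ if all its solutions satisfy
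\[
|w(t)|\le\tfrac12\sup_{|t'-t|\le k}|w(t')|\qquad(t\ge2k).
\]
If this fails for every $k$, there are $t_k\ge2k$ and solutions with $|w_k(t_k)|=1$ and $|w_k|\le2$ on $[t_k-k,t_k+k]$. Since $g\to0$, a subsequence of $w_k(t_k+t)$ converges to a bounded nonzero function $e^{\nu t}D\phi^t(p)w$ with $p\in\Omega$. This is excluded, so a dichotomy exists.

The function $s=\bar x+e^{-\nu t}w$ solves $\dot s=f(s)$ if
\[
\dot w=(Df(\bar x)+\nu I)w
+e^{\nu t}\big[f(\bar x+e^{-\nu t}w)-f(\bar x)-e^{-\nu t}Df(\bar x)w-g\big].
\]
On $|w|\le1$, the last term and its Lipschitz constant tend to zero as $t\to\infty$, because $\nu<2\mu$. The Green operator of the dichotomy on $[t_1,\infty)$ is bounded uniformly in $t_1$. For large $t_1$, the contraction principle gives a solution with $|w|\le1$.
\end{IEEEproof}

\subsection{The exact threshold for Lorenz networks}

For the rest of this section, $\Gamma=I_3$ and $A$ is symmetric, with eigenvalues $0=\lambda_1>\lambda_2\ge\dots\ge\lambda_N$. The node is
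\[
f(p)=\big(10(p_2-p_1),\ 28p_1-p_2-p_1p_3,\ p_1p_2-bp_3\big),\qquad b=\tfrac83.
\]
The eigenvalues of $Df(0)$ are $\lambda_u=(\sqrt{1201}-11)/2\approx11.83$, $-b$ and $\lambda_{ss}=-11-\lambda_u$. Put
\[
\kappa_k=c|\lambda_k|,\qquad \kappa=\kappa_2,\qquad \mu=\kappa-\lambda_u,\qquad \kappa^*=\lambda_u+\frac b2 .
\]
For $\kappa<\lambda_u$ the origin is transversally unstable, and we assume $\kappa>\lambda_u$. Every solution then synchronizes at rate $\mu$, by Lemma \ref{l1} below.

Let $\Lambda$ be the Lorenz attractor, and let $\mathcal U$ be the set of initial states whose mean approaches $\Lambda$. We shall see that $\mathcal U$ is an open neighbourhood of $\{(p,\dots,p):p\in\Lambda\}$. Our main result is the following.

\begin{thm}\label{t2}
\begin{enumerate}
\item[(a)] If $\kappa>\kappa^*$, every solution starting in $\mathcal U$ tracks, with an exponentially small error.
\item[(b)] There is $\underline\kappa\in[\lambda_u,\kappa^*)$, independent of the network, with the following property. If $\underline\kappa<\kappa\le\kappa^*$, there are $r>0$ and a dense $G_\delta$ subset of $\mathcal U$ on which
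\[
\limsup_{t\to\infty}|x^i(t)-s(t)|\ge r
\]
for every $i$ and every solution $s$ of the Lorenz system.
\item[(c)] Suppose that every eigenvalue $\lambda_k<\lambda_2$ satisfies $\lambda_k\le\frac98\lambda_2$. Then the conclusion of (b) holds for all $\kappa\in(\lambda_u,\kappa^*]$ outside a finite set $E$ that is independent of the network.
\end{enumerate}
\end{thm}

\begin{re}
Normal hyperbolicity at the origin requires $\mu>|\lambda_{ss}|$, that is, $\kappa>\sqrt{1201}\approx34.66$. Hirsch's criterion, even with the rate $2\mu$ from (\ref{mean}), requires $\kappa>\lambda_u+|\lambda_{ss}|/2\approx23.24$. By Theorem \ref{t2}, the true threshold is $\kappa^*\approx13.16$ for every network. Part (c) applies to unweighted complete graphs, stars, rings and paths.
\end{re}

\begin{re}
The value $\kappa^*$ has a simple origin. During a stay of length $T$ near $0$, the weak stable coordinate of a Lorenz trajectory falls to order $e^{-bT}$. The term $g$ can hold the same coordinate of the mean at order $e^{-2\mu T}$. The proof must show that this discrepancy is not cancelled later, and that generic solutions meet it infinitely often.
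\end{re}

Below, $C$ and $\theta$ denote positive constants that may change from line to line. We use the norms $|w|^2=2.8w_1^2+w_2^2+w_3^2$ and $\|\delta\|^2=\sum_i|\delta^i|^2$. With $B(w)=(0,-w_1w_3,w_1w_2)$,
\begin{equation}\label{del}
g=\frac1N\sum_iB(\delta^i),\qquad
\dot\delta^i=Df(\bar x)\delta^i+B(\delta^i)-g+c\sum_ja_{ij}\delta^j .
\end{equation}

The first lemma is auxiliary. It uses Leonov's method of adding a Lyapunov function to a logarithmic norm \cite{BLR,PM}. We include the proof because we need the exact exponents.

\begin{lem}\label{l1}
All solutions are bounded for $t\ge0$. Uniformly for initial states in a bounded set and for $t\ge t'\ge0$,
\[
\|\delta(t)\|\le Ce^{-\mu(t-t')}\|\delta(t')\|.
\]
The same estimate holds for solutions of $\dot v=(I_N\otimes Df(\bar x)+cA\otimes I_3)v$ with $\sum_iv^i=0$. Solutions of $\dot u=Df(\bar x)u$ satisfy $|u(t)|\le Ce^{\lambda_u(t-t')}|u(t')|$.
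\end{lem}

\begin{IEEEproof}
In the chosen norm, $\langle w,B(w)\rangle=0$ and
\[
\langle w,Df(p)w\rangle=-28w_1^2-w_2^2-bw_3^2+w_1\big((56-p_3)w_2+p_2w_3\big)\le\chi(p)|w|^2,
\]
where, since $b\ge1$, we may take
\[
\chi(p)=\tfrac12\Big(-11+\sqrt{81+[(56-p_3)^2+p_2^2]/2.8}\Big).
\]
Concavity of the square root gives
\[
\chi(p)\le\lambda_u+k_0(p_2^2+p_3^2-112p_3),\qquad k_0=(11.2\sqrt{1201})^{-1}.
\]
The convex function $V(p)=0.7p_1^2+\frac12p_2^2+\frac12(p_3-42)^2$ satisfies
\[
\nabla V\cdot f=-14p_1^2-p_2^2-\tfrac83p_3^2+112p_3 .
\]
Let $\bar V=N^{-1}\sum_iV(x^i)$. By convexity and the symmetry of $A$, the coupling contributes a nonpositive term to $\dot{\bar V}$. Hence $\dot{\bar V}\le C-\bar V$, which gives boundedness.

By Jensen's inequality, also $\dot{\bar V}\le-(\bar x_2^2+\bar x_3^2-112\bar x_3)$. Therefore
\[
\int_{t'}^t\chi(\bar x)\le\lambda_u(t-t')+k_0\bar V(t').
\]
The logarithmic derivatives of $\|\delta\|$ and $\|v\|$ are at most $\chi(\bar x)-\kappa$, and that of $|u|$ is at most $\chi(\bar x)$.
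\end{IEEEproof}

We use the standard description of $\Lambda$ as a geometric Lorenz attractor with a $C^1$ stable foliation. It rests on Tucker's computer-assisted theorem \cite{Tucker} together with \cite{MPP,AM}; see \cite[Sections 2.1 and 2.2]{AMV}.

\begin{enumerate}
\item[(L1)] $\Lambda$ is compact and asymptotically stable, and $0$ is its only equilibrium. It has a continuous invariant dominated splitting $E^s\oplus E^{cu}$, of dimensions 1 and 2, with $|\det(D\phi^t|E^{cu})|\ge C^{-1}e^{\theta t}$ for $t\ge0$.
\item[(L2)] $E^s$ is tangent to an invariant $C^1$ foliation of a neighbourhood of $\Lambda$. Near $0$ there are $C^1$ coordinates $(\xi,\eta,\zeta)$, defined on a neighbourhood of the box $Q=[-1,1]^3$, in which
\[
\dot\xi=\lambda_u\xi,\qquad\dot\eta=\lambda_{ss}\eta,\qquad\dot\zeta=-b\zeta .
\]
The functions $\xi$ and $\zeta$ are constant on leaves. (To arrange this, take linearizing coordinates and project along the leaves onto $\eta=0$.)
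\item[(L3)] There are a compact cross-section $\Sigma$, disjoint from $Q$, and a $C^1$ submersion $h:\Sigma\to[-1,1]$ whose level curves are the flow projections of leaves. Orbits from $\{h=0\}$ enter $Q$ through the face $\zeta=1$ and tend to $0$. All other orbits from $\Sigma$ return to a compact subset of its interior. The return map sends the level $h$ into the level $F(h)$, where $F$ is $C^1$ off $0$ and $|(F^n)'|\ge C^{-1}e^{\theta n}$. Both unstable branches of $0$, and all orbits of $\Lambda$ not tending to $0$, meet the interior of $\Sigma$.
\end{enumerate}

\begin{lem}\label{l2}
On $\Lambda$, for $t\ge0$ and every $\nu>b$,
\[
\|D\phi^t|E^s\|\le Ce^{-41t/3},\qquad \|D\phi^{-t}|E^{cu}\|\le C_\nu e^{\nu t}.
\]
\end{lem}

\begin{IEEEproof}
The first bound follows from $\operatorname{div}f=-41/3$ and the area expansion in (L1).

For the second we argue as in \cite{AMV}. The uniform growth rate of a continuous subadditive cocycle over a compact flow is the supremum of its rates for ergodic measures \cite{Schreiber}. At the origin the exponents on $E^{cu}$ are $\lambda_u$ and $-b$. Since $f$ is bounded on backward orbits, $f\in E^{cu}$. Every other ergodic measure therefore has a zero exponent on $E^{cu}$, and by area expansion its other exponent there is positive.
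\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t2}(a)]
Suppose that at some time $\bar x$ is close to $\Lambda$ and $\delta$ is small. By Lemma \ref{l1}, $g$ stays small and tends to zero. Asymptotic stability keeps $\bar x$ near $\Lambda$, and its limit set, being invariant, lies in $\Lambda$. Thus $\mathcal U$ is open and contains the synchronized attractor.

If $\kappa>\kappa^*$, choose $b<\nu<\min\{2\mu,41/3\}$. By Lemma \ref{l2}, a nonzero $E^s$ component makes $e^{\nu t}D\phi^tw$ unbounded as $t\to-\infty$. A nonzero $E^{cu}$ component does so as $t\to+\infty$. Theorem \ref{t1} applies.
\end{IEEEproof}

\subsection{Failure of tracking at and below the threshold}

From now on $0<2\mu\le b$. An \emph{$\epsilon$-orbit} is a piecewise $C^1$ curve $y$ with $|\dot y-f(y)|\le\epsilon$.

The unstable branches of $0$ leave $Q$ at the points $p_\pm$ with coordinates $(\pm1,0,0)$. Near these points,
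\[
Z=\zeta|\xi|^{b/\lambda_u}
\]
is a $C^1$ first integral. The exact flow from there reaches $\Sigma$ at the level $h=\beta_\pm(Z)$. For small $h$, the flow from $\Sigma$ reaches the face $\zeta=1$ at $\xi=\alpha(h)$. The maps $\alpha$ and $\beta_\pm$ are $C^1$ local diffeomorphisms, with $\alpha(0)=0$, and we may assume $\alpha'>0$. Thus $F(h)=\beta_\pm(|\alpha(h)|^{b/\lambda_u})$ for small $h$ of sign $\pm$.

We first describe the returns of an $\epsilon$-orbit. Fix a small $a>0$, let $\epsilon$ be much smaller, and suppose that $y$ is on $\Sigma$ at the level $h_k$.

\begin{itemize}
\item If $|h_k|\ge a$, then $y$ returns in bounded time, at a level $h_{k+1}=F(h_k)+O(\epsilon)$. Put $h_k'=h_k$.
\item If $|h_k|\le2a$, then $y$ enters $Q$ in bounded time, with $\xi_{\rm in}=\alpha(h_k)+O(\epsilon)$. It can leave only through $\xi=\pm1$, and does so transversally. If it never leaves, then $\xi_{\rm in}=O(\epsilon)$, and so $h_k=O(\epsilon)$. If it leaves after a time $T$, variation of constants gives, uniformly in $T$,
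\[
\xi_{\rm in}=\pm e^{-\lambda_uT}+O(\epsilon),\qquad\zeta_{\rm out}=e^{-bT}+O(\epsilon).
\]
It then returns to $\Sigma$ in bounded time. Put $h_k'=\alpha^{-1}(\pm e^{-\lambda_uT})$.
\end{itemize}
Every completed return therefore satisfies
\begin{equation}\label{ret}
|h_k-h_k'|+|h_{k+1}-F(h_k')|\le C\epsilon .
\end{equation}
Let $\sigma_k$ be the sign of $h_k'$. The two cases give the same sign where they overlap.

\begin{lem}\label{l3}
There are $r_0,\epsilon_0,C_0>0$ such that the following holds for $\epsilon\le\epsilon_0$. If two $\epsilon$-orbits $y,\tilde y$ start within $r_0$ of the same point $p_\pm$ and satisfy $|y-\tilde y|\le r_0$ on $[0,\infty)$, then
\[
|Z(y(0))-Z(\tilde y(0))|\le C_0\epsilon .
\]
\end{lem}

\begin{IEEEproof}
The two orbits cross $\Sigma$ at nearby times and points. At each crossing, either both levels have modulus at least $a$ and the same sign, or both have modulus at most $2a$. In the latter case, when one orbit leaves $Q$ through $\xi=\pm1$, the other has $\xi$ close to $\pm1$ and leaves through the same face. So they have the same signs $\sigma_k$, and if one stops returning, the other stops at the same step.

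Let $G_\pm$ be the inverse branches of $F$, extended continuously to $[-1,1]$ by constants. By (L3), any composition of $n$ of them has Lipschitz constant at most $Ce^{-\theta n}$. By (\ref{ret}), $h_k=G_{\sigma_k}(h_{k+1})+O(\epsilon)$. Telescoping gives
\[
|h_0-G_{\sigma_0}\circ\dots\circ G_{\sigma_{n-1}}(h_n)|\le C\epsilon\sum_{k<n}e^{-\theta k},
\]
and likewise for $\tilde y$. Hence
\[
|h_0-\tilde h_0|\le C\epsilon+Ce^{-\theta n}|h_n-\tilde h_n|.
\]
Either $n$ can be taken arbitrarily large, or $h_n$ and $\tilde h_n$ are both $O(\epsilon)$ at the last crossing. Thus $|h_0-\tilde h_0|\le C\epsilon$. Finally, $h_0=\beta_\pm(Z(y(0)))+O(\epsilon)$, and likewise for $\tilde y$.
\end{IEEEproof}

Next we introduce a Melnikov-type integral, which measures the total effect of $g$ along an unstable branch. Let $p$ be $p_+$ or $p_-$, and put
\[
\gamma(t)=\phi^t(p),\qquad\psi(t)=d\zeta(p)\,D\phi^{-t}(\gamma(t)),\qquad
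M(z)=\int_{-\infty}^{\infty}e^{-2zt}\,\psi(t)B(\dot\gamma(t))\,dt .
\]
The covector $\psi$ annihilates $E^s$, so Lemma \ref{l2} gives $|\psi(t)|\le Ce^{3t}$ for $t\ge0$.

For $t\le0$ we have $\psi(t)=e^{bt}d\zeta(\gamma(t))$. As $t\to-\infty$, $e^{-\lambda_ut}\dot\gamma(t)$ tends to an unstable eigenvector $v_u$ of $Df(0)$. The first two components of $v_u$ are nonzero, and $d\zeta(0)$ is a nonzero multiple of $dp_3$. Hence
\[
m_0:=d\zeta(0)B(v_u)\ne0,\qquad
\psi(t)B(\dot\gamma(t))=(m_0+o(1))e^{2\kappa^*t}\quad(t\to-\infty).
\]
It follows that $M$ is holomorphic for $3/2<\operatorname{Re}z<\kappa^*$, and that $2(\kappa^*-z)M(z)\to m_0$ as $z\uparrow\kappa^*$. So $M$ has finitely many zeros in $[\lambda_u,\kappa^*)$, and has the sign of $m_0$ to the right of the last one.

Let $E$ be the set of these zeros for the two branches, and put $\underline\kappa=\max(E\cup\{\lambda_u\})$. Set $M(\kappa^*)=m_0$ by convention. The assumptions of (b), and those of (c) because $\frac98\lambda_u>\kappa^*$, imply:

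\smallskip
(H) \emph{For each branch, the numbers $M(\kappa_k)$ with $k\ge2$ and $\kappa_k\le\kappa^*$ are nonzero and have the same sign.}
\smallskip

We prove the conclusion of (b) under (H). If $\delta(0)$ is small and the mean stays in $Q$ during $[0,T]$, then Lemma \ref{l1} and variation of constants in (L2) give
\begin{equation}\label{box}
|\bar x(t)|+|\dot{\bar x}(t)|\le C\big(e^{-3\mu t/2}+e^{-\lambda_u(T-t)}\big),\qquad0\le t\le T.
\end{equation}
The last term is absent if $T=\infty$.

The next lemma says that a solution can stay close to a Lorenz trajectory only if $\delta$ decays fast enough during each passage through $Q$.

\begin{lem}\label{l4}
Assume (H). For every $\epsilon>0$ there is $r>0$ with the following property. Suppose that the mean enters $Q$ through $\zeta=1$ at time $0$ and leaves at time $T<\infty$. Suppose also that $\|\delta(0)\|\le r$, and that $|\bar x-s|\le r$ on $[0,\infty)$ for a Lorenz solution $s$. Then
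\[
\mathcal I:=\int_0^Te^{bt}\|\delta(t)\|^2\,dt\le\epsilon .
\]
\end{lem}

\begin{IEEEproof}
Otherwise there is a sequence of such solutions with $r\to0$ and $\mathcal I>\epsilon$. Limits below are taken along a subsequence of it. Lemma \ref{l1} forces $T\to\infty$. We may assume that all exits are through the same face. Then $\bar x(T+t)\to\gamma(t)$ locally uniformly on $\mathbb R$.

\emph{Step 1: the shape of $\delta$ near the exit.}
Put $Y=\mathcal I^{-1/2}e^{bt/2}\delta$. Then $\int_0^T\|Y\|^2dt=1$ and $Y(0)\to0$. By (\ref{del}),
\[
\dot Y=(\mathcal L+R(t))Y,\qquad
\mathcal L=I_N\otimes Df(0)+(cA+\tfrac b2I_N)\otimes I_3,
\]
on the subspace $\sum_iY^i=0$, with $\|R\|\le C(|\bar x|+\|\delta\|)$. The coefficients are bounded. Therefore $Y$ is uniformly bounded on $[0,T]$, $Y\to0$ on bounded intervals, and $Y(T+t)\to Y^*(t)$ locally uniformly. Moreover,
\[
\vartheta:=\int_{-\infty}^0\|Y^*\|^2dt\le1 .
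\]

Let $q_k$ be orthonormal eigenvectors of $A$. The limiting equation gives $Y^*=\sum_{k\ge2}e^{(b/2-\kappa_k)t}q_k\otimes w_k$, where $\dot w_k=Df(\gamma)w_k$. The origin has only one unstable direction, so square integrability at $-\infty$ forces $w_k=\rho_k\dot\gamma$ with constants $\rho_k$. It also forces $\rho_k=0$ unless $\kappa_k<\kappa^*$. Thus
\begin{equation}\label{lim}
\frac1N\sum_iB(Y^{*i}(t))=\frac1N\sum_{\kappa_k<\kappa^*}\rho_k^2\,e^{(b-2\kappa_k)t}B(\dot\gamma(t)).
\end{equation}

\emph{Step 2: the middle of the passage.}
The matrix $\mathcal L$ is diagonalizable with real eigenvalues. Its kernel is $\{q\otimes v_u:cAq=-\kappa^*q\}$, which may be zero. Let $P$ be the spectral projection onto the kernel, and fix $L>0$. Solve for the other components of $Y$ forward from $L$ or backward from $T-L$, according to the sign of the eigenvalue. With (\ref{box}), this gives
\[
\|(I-P)Y\|_{L^2[L,T-L]}\le C\big(\|Y(L)\|+\|Y(T-L)\|+e^{-\mu L}\big).
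\]
Take the limit along the sequence and then let $L\to\infty$. The right side tends to zero, while $\int_L^{T-L}\|Y\|^2dt$ tends to $1-\vartheta$. In particular, $\vartheta=1$ unless some $\kappa_k$ equals $\kappa^*$.

On the kernel, $\sum_id\zeta(0)B(Y^i)=m_0\|Y\|^2/|v_u|^2$. In the same iterated limit, therefore,
\begin{equation}\label{mid}
\int_L^{T-L}\frac1N\sum_id\zeta(\bar x)B(Y^i)\,dt\to\frac{(1-\vartheta)m_0}{N|v_u|^2}.
\end{equation}

\emph{Step 3: the displacement.}
Fix $\tau>0$ and define
\[
y(t)=\begin{cases}\phi^{t-\tau}(\bar x(T+\tau)),&0\le t\le\tau,\\ \bar x(T+t),&t\ge\tau.\end{cases}
\]
Integrate $\dot\zeta=-b\zeta+d\zeta\,g$ over $[0,T]$, and integrate the derivative of $Z(\phi^{-t}(\bar x(T+t)))$ over $[0,\tau]$. This yields
\[
e^{bT}Z(y(0))=1+\int_0^Te^{bt}d\zeta(\bar x)g\,dt
+e^{bT}\int_0^\tau d(Z\circ\phi^{-t})(\bar x(T+t))\,g(T+t)\,dt .
\]
Here $e^{bt}g(t)=\mathcal I N^{-1}\sum_iB(Y^i(t))$, and $dZ(p)=d\zeta(p)$. By (\ref{lim}) and (\ref{mid}),
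\[
\frac{e^{bT}Z(y(0))-1}{\mathcal I}\to S_\tau:=
\frac1N\sum_{\kappa_k<\kappa^*}\rho_k^2\int_{-\infty}^\tau e^{-2\kappa_kt}\psi B(\dot\gamma)\,dt
+\frac{(1-\vartheta)m_0}{N|v_u|^2}.
\]
As $\tau\to\infty$, the integrals tend to $M(\kappa_k)$. Either some $\rho_k\ne0$ or $\vartheta=0$. By (H), $\lim_{\tau\to\infty}S_\tau\ne0$.

\emph{Step 4: comparison with $s$.}
By Lemma \ref{l1}, $y$ is an $\epsilon'$-orbit with
\[
\epsilon'=C\|\delta(T)\|^2e^{-2\mu\tau}\le C\mathcal Ie^{-bT}e^{-2\mu\tau},
\]
where the constants do not depend on $\tau$. Both $\epsilon'$ and $\sup_{t\ge0}|y(t)-s(T+t)|$ tend to zero. Lemma \ref{l3} gives $|Z(y(0))-Z(s(T))|\le C_0\epsilon'$.

The solution $s$ stays in the chart of (L2) during $[0,T]$, so
\[
e^{bT}Z(s(T))=\zeta(s(0))\,|\xi(s(T))|^{b/\lambda_u}\to1 .
\]
Since $\mathcal I>\epsilon$, we obtain $|S_\tau|\le Ce^{-2\mu\tau}$. This contradicts Step 3.
\end{IEEEproof}

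We now show that such fast decay cannot continue through infinitely many returns on an open set of solutions. For consecutive crossings $t_k<t_{k+1}$ of $\Sigma$ by the mean, put
\[
\mathcal I_k=\int_{t_k}^{t_{k+1}}e^{b(t-t_k)}\|\delta(t)\|^2dt .
\]
Return times are bounded below, and $\|\dot\delta\|\le C\|\delta\|$. So the integrand is everywhere at most $C\mathcal I_k$.

\begin{lem}\label{l5}
For small $\epsilon>0$, no nonempty relatively open subset of $\{x:\bar x\in\operatorname{int}\Sigma\}$ consists of initial states with all of the following properties: the mean stays within $\epsilon$ of $\Lambda$, $\|\delta\|\le\epsilon$, there are infinitely many crossings $0=t_0<t_1<\cdots$, and every $\mathcal I_k\le\epsilon$.
\end{lem}

\begin{IEEEproof}
Suppose that such a set exists. Take in it a short curve, with parameter $z$, along which $\delta$ is constant and the direction of $\partial_z\bar x$ is close to $E^{cu}\cap T\Sigma$. By transversality, the levels $h_k(z)$ are $C^1$ functions.

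Let $(u,v)$ solve the variational equation of $(\bar x,\delta)$ with initial value $(\partial_z\bar x,0)$. At each $t_k$, subtract the multiple of $(\dot{\bar x},\dot\delta)$ that makes $u$ tangent to $\Sigma$. Then $\partial_zh_k=dh\,u(t_k)$. Between crossings,
\begin{align*}
\dot u&=Df(\bar x)u+O(\|\delta\|\|v\|),\\
\dot v&=(I_N\otimes Df(\bar x)+cA\otimes I_3)v+O\big(\|\delta\|(\|v\|+|u|)\big).
\end{align*}
At $t_k$, the component $v$ jumps by $O(\|\delta(t_k)\|\,|u(t_k-)|)$. Since $\|\delta\|$ is integrable, Lemma \ref{l1} gives, for $t_k\le t<t_{k+1}$,
\begin{align}
|u(t)|&\le Ce^{\lambda_u(t-t_k)}|u(t_k)|+C\int_{t_k}^te^{\lambda_u(t-t')}\|\delta\|\|v\|\,dt',\label{u}\\
\|\delta(t)\|\|v(t)\|&\le C\int_0^t\|\delta\|^2|u|\,dt'+C\sum_{0<t_j\le t}\|\delta(t_j)\|^2|u(t_j-)|.\label{v}
\end{align}

The bivector $\omega=u\wedge\dot{\bar x}$ has no jumps, and $|\omega(t_k)|$ is comparable to $|u(t_k)|$. Write $Df^{[2]}$ for the generator induced on bivectors. Since $\dot g=O(\|\delta\|^2)$,
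\[
\dot\omega=Df^{[2]}(\bar x)\omega+\Theta,\qquad
|\Theta|\le C\big(\|\delta\|\|v\||\dot{\bar x}|+\|\delta\|^2|u|\big).
\]
Choose $\epsilon_1$ small, then $K$ large, and then $\epsilon\ll\epsilon_1/K$. We claim that
\begin{equation}\label{boot}
\|\delta\|\|v\|\le\epsilon_1|\omega|,\qquad
|u|\le Ke^{b(t-t_k)}|\omega|\qquad(t_k\le t<t_{k+1},\ k\ge0).
\end{equation}

These inequalities hold strictly at $t=0$. Suppose that they hold up to some time. Until then,
\[
|\Theta|/|\omega|\le C\big(\epsilon_1|\dot{\bar x}|+Ke^{b(t-t_k)}\|\delta\|^2\big).
\]
This ratio is at most $C\epsilon_1$. By (\ref{box}), so is its integral over any one return.

By (L1), the line $\bigwedge^2E^{cu}$ is expanded and dominates its complement. Its cone field persists under small perturbations of the orbit and of the linear equation. Hence $\omega$ stays in a narrow cone about this line, and
\begin{equation}\label{grow}
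|\omega(t)|\ge C^{-1}e^{\theta(t-t')}|\omega(t')|\qquad(t'\le t).
\end{equation}
Within a single return we have the sharper estimate
\begin{equation}\label{fast}
|\omega(t)|\ge C^{-1}e^{(\lambda_u-b)(t-t')}|\omega(t')|\qquad(t_k\le t'\le t\le t_{k+1}).
\end{equation}
To see this, let $\ell$ be a left eigenvector of $Df^{[2]}(0)$ for $\lambda_u-b$. Except for a bounded time, the return takes place so near $0$ that $|\ell\omega|$ is comparable to $|\omega|$. There
\[
\frac d{dt}\log|\ell\omega|=\lambda_u-b+O\big(|\bar x|+|\Theta|/|\omega|\big),
\]
and the error has a bounded integral. The constants in (\ref{grow}) and (\ref{fast}) do not depend on $K$.

Now (\ref{u}) and (\ref{fast}) give $|u|\le Ce^{b(t-t_k)}|\omega|$, with $C$ independent of $K$. Hence $\|\delta\|^2|u|\le C\epsilon|\omega|$. Then (\ref{v}) and (\ref{grow}) give $\|\delta\|\|v\|\le C\epsilon|\omega|$, also just after a crossing. Both inequalities in (\ref{boot}) have been strictly improved, so they hold for all time.

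The plane of $\omega$ is uniformly transverse to the stable leaves. Therefore $|\partial_zh_k|\ge C^{-1}|\omega(t_k)|$. Each $h_k$ is thus monotone in $z$, so $\int|\partial_zh_k|\,dz\le2$. But $|\partial_zh_k|\to\infty$ for every $z$, by (\ref{grow}). This contradicts Fatou's lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t2}(b) and (c)]
The origin is a hyperbolic equilibrium of the network with one unstable eigenvalue. Its stable manifold $W$ is an immersed hypersurface, so the complement of $W$ is dense.

Take $\epsilon$ from Lemma \ref{l5}. Take $r$ from Lemma \ref{l4}, applied with a sufficiently small multiple of $\epsilon$. For $m\in\mathbb N$, let $\mathcal F_m$ be the set of initial states for which some Lorenz solution satisfies $|\bar x-s|\le r$ on $[m,\infty)$. This set is closed, by compactness of the possible values $s(m)$. By Baire's theorem, it suffices to show that $\mathcal F_m\cap\mathcal U$ has empty interior.

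Suppose otherwise, and choose an interior point outside $W$. Its mean approaches $\Lambda$ but does not tend to $0$. The limit set of the mean therefore either avoids $0$ or contains an unstable branch. By (L3), the mean crosses $\operatorname{int}\Sigma$ at arbitrarily late times.

Restart time at such a crossing, later than $m$. We obtain an open set $\mathcal V$ of initial states whose means stay within $r$ of Lorenz solutions for all $t\ge0$. On $\mathcal V$, both $\|\delta\|$ and the distance of the mean from $\Lambda$ can be made as small as we wish for all $t\ge0$.

Every completed return either takes bounded time, or consists of a passage through $Q$ and two flights of bounded duration. Lemma \ref{l4} therefore gives $\mathcal I_k\le\epsilon$ for all completed returns. By Lemma \ref{l5}, some solution from $\mathcal V$ stops returning. Its mean enters $Q$ through $\zeta=1$ and stays there, so by (\ref{box}) the solution lies in $W$. All solutions in a small open piece $W_0\subset W\cap\mathcal V$ around it behave in the same way.

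Approximate any solution in $W_0$ by solutions from $\mathcal V\setminus W$. Their passages through $Q$ are finite and become arbitrarily long. Measuring time from the entry, Lemma \ref{l4} and Fatou's lemma give
\begin{equation}\label{last}
\int_0^\infty e^{bt}\|\delta(t)\|^2dt<\infty\qquad\text{on }W_0 .
\end{equation}
By Lemma \ref{l1} and (\ref{box}), the function $e^{\mu t}\delta$ solves a constant linear system up to an error $O(e^{-\mu t})$. The matrix of this system is diagonalizable with nonpositive eigenvalues. Hence $e^{\mu t}\delta$ converges exponentially fast, and by (\ref{last}) and $2\mu\le b$ its limit is zero.

Together with (\ref{box}), this shows that every solution in $W_0$ is $O(e^{-(\mu+\theta)t})$. Thus $W_0$ lies in the strong stable manifold belonging to the eigenvalues below $-\mu$. That manifold has smaller dimension than $W$, because $-\mu=\lambda_u-\kappa$ is itself an eigenvalue. This contradiction completes the proof.
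\end{IEEEproof}

\section{Examples}

Both examples are analytical.

\begin{exa}
Place Lorenz oscillators on the seven-node complete graph used in Example 3 of \cite{Chen}, so that $\kappa=7c$. All solutions synchronize exponentially for $c>\lambda_u/7\approx1.690$. All solutions from $\mathcal U$ track for $c>\kappa^*/7\approx1.880$. At $c=\kappa^*/7$, and for all but finitely many $c$ between these two values, a generic solution from $\mathcal U$ does not track. Normal hyperbolicity would require $c>\sqrt{1201}/7\approx4.951$.
\end{exa}

Theorem \ref{t2}(b) concerns category and makes no claim about measure. In the next example, tracking fails on an open set. The example uses the geometric growth of residence times near a heteroclinic cycle \cite{Gaun}. For related effects of externally imposed decaying terms, see \cite{Thieme}.

\begin{exa}
With indices modulo 3, let
\[
H_k(X)=X_k\big(1-X_k-\tfrac12X_{k-1}-6X_{k+1}\big).
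\]
This May--Leonard system has a heteroclinic cycle through the unit vectors $e_1,e_2,e_3$, and the cycle is asymptotically stable in the closed positive octant \cite{ML,HS}. At $e_k$, the coordinate $X_{k+1}$ grows at rate $1/2$, the coordinate $X_{k-1}$ decays at rate $5$, and the remaining eigenvalue is $-1$.

Define a polynomial node on $\mathbb R^4$ by
\[
X_k=x_k-(x_4)^2,\qquad\dot x_k=H_k(X)\quad(k=1,2,3),\qquad\dot x_4=0 .
\]
Couple two copies with $\Gamma=I_4$, $a_{12}=a_{21}=1$ and $c=1/2$. The difference of their fourth coordinates is $de^{-t}$ for a constant $d$. For $\{i,j\}=\{1,2\}$, direct substitution gives
\begin{equation}\label{ml}
\dot X^i=H(X^i)+\tfrac12(X^j-X^i)+\tfrac12d^2e^{-2t}(1,1,1)^\top .
\end{equation}
Consider the open set on which $X^1$ and $X^2$ are positive, close to each other and close to the cycle, and $d$ is small and nonzero. We claim that all its solutions synchronize exponentially and that none tracks.

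Positivity is preserved. The difference $\Delta=X^1-X^2$ and the average $\bar X$ satisfy
\[
\dot\Delta=(DH(\bar X)-I)\Delta,\qquad\dot{\bar X}=H(\bar X)+O(|\Delta|^2+d^2e^{-2t}).
\]
The ergodic measures on the cycle sit at the saddles. By \cite{Schreiber}, there is $\tau>0$ such that the derivative of the time-$\tau$ map of $H$ has norm at most $e^{0.6\tau}$ on the cycle. While $\bar X$ is near the cycle and the error is small, $\Delta$ therefore shrinks by a factor $e^{-0.3\tau}$ in each time $\tau$. This keeps the error small, and asymptotic stability keeps $\bar X$ near the cycle. Thus the network synchronizes exponentially, and $\bar X$ approaches the cycle.

Choose small balls about the saddles. On the doubled ball about $e_k$, we may assume that the per capita rate of $X_{k+1}$ lies in $[0.45,0.55]$, and that the rate of $X_{k-1}$ is below $-4.5$. By (\ref{ml}), every coordinate of $\bar X$ is at least $C^{-1}e^{-2t}$ for $t\ge1$. A stay of $\bar X$ in a ball that begins at a late time $t_n$ therefore has length
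\begin{equation}\label{stay}
T_n\le(2t_n+C)/0.45\le5t_n .
\end{equation}
So $\bar X$ visits the balls cyclically, with bounded transit times and with $T_n\to\infty$.

Suppose that the solution tracks. Then $\bar X-S\to0$ for some solution of $\dot S=H(S)$. After the $n$th stay, near $e_k$ say, $|S_{k-1}|\le Ce^{-4.5T_n}$. During the next stay this coordinate must reach a fixed size, while growing at a rate of at most $0.55$. Hence $T_{n+1}\ge8T_n$ for large $n$. It follows that $t_n\le(1/7+o(1))T_n$, which contradicts (\ref{stay}).
\end{exa}

\section{Conclusions}

\begin{itemize}
\item The definitions of synchronization in \cite{Chen} and \cite{Wang} remain different when the uncoupled trajectory is allowed to depend on the initial state. They can differ on an open set of exponentially synchronizing solutions.
\item For a general network that synchronizes at rate $\mu$, a gap in the tangential growth rates anywhere in $(-2\mu,0)$ is enough for tracking.
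\item For undirected Lorenz networks with $\Gamma=I_3$, all solutions near the attractor track when $c|\lambda_2|>\lambda_u+4/3$. This constant cannot be lowered for any network: at the threshold and just below it, a generic solution near the attractor does not track.
\item Two points remain open. We have not decided whether $E$ is empty; if it is, Theorem \ref{t2}(b) holds on all of $(\lambda_u,\kappa^*]$. We have also not determined the Lebesgue measure of the set of non-tracking solutions of the Lorenz network.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Chen} T. Chen, ``On synchronization: Comments on the paper `Synchronization in scale-free dynamical networks: robustness and fragility','' arXiv preprint, June 2013.
\bibitem{Wang} X. F. Wang and G. Chen, ``Synchronization in scale-free dynamical networks: robustness and fragility,'' \emph{IEEE Trans. Circuits Syst. I}, vol. 49, pp. 54--62, 2002.
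\bibitem{Lu} W. Lu and T. Chen, ``New approach to synchronization analysis of linearly coupled ordinary differential systems,'' \emph{Physica D}, vol. 213, pp. 214--230, 2006.
\bibitem{Fenichel} N. Fenichel, ``Asymptotic stability with rate conditions,'' \emph{Indiana Univ. Math. J.}, vol. 23, pp. 1109--1137, 1974.
\bibitem{Chow} S.-N. Chow and W. Liu, ``Synchronization, stability and normal hyperbolicity,'' \emph{Resenhas IME-USP}, vol. 3, pp. 139--158, 1997.
\bibitem{Josic} K. Josi\'c, ``Invariant manifolds and synchronization of coupled dynamical systems,'' \emph{Phys. Rev. Lett.}, vol. 80, pp. 3053--3056, 1998.
\bibitem{Hirsch} M. W. Hirsch, ``Asymptotic phase, shadowing and reaction-diffusion systems,'' in \emph{Differential Equations, Dynamical Systems, and Control Science}. Dekker, 1994, pp. 87--99.
\bibitem{BH} M. Bena\"{\i}m and M. W. Hirsch, ``Asymptotic pseudotrajectories and chain recurrent flows, with applications,'' \emph{J. Dynam. Differential Equations}, vol. 8, pp. 141--176, 1996.
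\bibitem{Pilyugin} S. Yu. Pilyugin, \emph{Shadowing in Dynamical Systems}, Lecture Notes in Math. 1706. Springer, 1999.
\bibitem{LP} A. Luchko and I. Parasyuk, ``Asymptotic phase for flows with exponentially stable partially hyperbolic invariant manifolds,'' \emph{Electron. J. Qual. Theory Differ. Equ.}, no. 36, pp. 1--28, 2021.
\bibitem{Komuro} M. Komuro, ``Lorenz attractors do not have the pseudo-orbit tracing property,'' \emph{J. Math. Soc. Japan}, vol. 37, pp. 489--514, 1985.
\bibitem{ARR} A. Arbieto, J. E. Reis and R. Ribeiro, ``On various types of shadowing for geometric Lorenz flows,'' arXiv:1306.2061.
\bibitem{Wen} X. Wen and L. Wen, ``No-shadowing for singular hyperbolic sets with a singularity,'' \emph{Discrete Contin. Dyn. Syst.}, vol. 40, pp. 6043--6059, 2020.
\bibitem{Coppel} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629. Springer, 1978.
\bibitem{BLR} V. A. Boichenko, G. A. Leonov and V. Reitmann, \emph{Dimension Theory for Ordinary Differential Equations}. Teubner, 2005.
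\bibitem{PM} A. Yu. Pogromsky and A. S. Matveev, ``Estimation of topological entropy via the direct Lyapunov method,'' \emph{Nonlinearity}, vol. 24, pp. 1937--1959, 2011.
\bibitem{Tucker} W. Tucker, ``A rigorous ODE solver and Smale's 14th problem,'' \emph{Found. Comput. Math.}, vol. 2, pp. 53--117, 2002.
\bibitem{MPP} C. A. Morales, M. J. Pacifico and E. R. Pujals, ``Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers,'' \emph{Ann. of Math.}, vol. 160, pp. 375--432, 2004.
\bibitem{AM} V. Ara\'ujo and I. Melbourne, ``Existence and smoothness of the stable foliation for sectional hyperbolic attractors,'' \emph{Bull. London Math. Soc.}, vol. 49, pp. 351--367, 2017.
\bibitem{AMV} V. Ara\'ujo, I. Melbourne and P. Varandas, ``Rapid mixing for the Lorenz attractor and statistical limit laws for their time-1 maps,'' \emph{Comm. Math. Phys.}, vol. 340, pp. 901--938, 2015.
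\bibitem{Schreiber} S. J. Schreiber, ``On growth rates of subadditive functions for semiflows,'' \emph{J. Differential Equations}, vol. 148, pp. 334--350, 1998.
\bibitem{Gaun} A. Gaunersdorfer, ``Time averages for heteroclinic attractors,'' \emph{SIAM J. Appl. Math.}, vol. 52, pp. 1476--1489, 1992.
\bibitem{Thieme} H. R. Thieme, ``Asymptotically autonomous differential equations in the plane,'' \emph{Rocky Mountain J. Math.}, vol. 24, pp. 351--380, 1994.
\bibitem{ML} R. M. May and W. J. Leonard, ``Nonlinear aspects of competition between three species,'' \emph{SIAM J. Appl. Math.}, vol. 29, pp. 243--253, 1975.
\bibitem{HS} J. Hofbauer and K. Sigmund, \emph{Evolutionary Games and Population Dynamics}. Cambridge Univ. Press, 1998.
\end{thebibliography}

\end{document}
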